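\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\oms}{\omega_{stat}}
\newcommand{\As}{A_{stat}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Freq}{Freq}
\newcommand{\corb}{\overline{\orb}}

\title{On the generic stability of attractors\\ of step skew products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Okunev and Shilin says that a topologically generic step skew product over the Bernoulli shift, with the fiber a circle or a segment, has a Lyapunov stable statistical attractor equal to its Milnor attractor. A short proof is given, the same for both fibers. The attractor is written down explicitly in terms of the minimal sets of the fiber maps. Small invariant neighborhoods of these sets are swept out by the orbit of a sink when all the fiber maps are shifted together.

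\smallskip
\noindent\textbf{Keywords:} step skew products, Milnor attractor, minimal sets, Lyapunov stability.
\end{abstract}

\section{Introduction}

\subsection{Stable and unstable attractors}

The Milnor attractor~\cite{Mil} and the statistical attractor~\cite{AAISh} record the behavior of almost all orbits, and nothing in their definitions makes them Lyapunov stable. Yu.~S.~Ilyashenko asked whether instability can occur on an open set of systems. Skew products with one-dimensional fiber are a natural place to test this question.

If the fiber is a segment whose endpoints are required to stay fixed, unstable attractors do appear, as in I.~Kan's example of intermingled basins~\cite{Kan}. Without this requirement the dynamics is more regular. Generic step skew products were described by V.~Kleptsyn and D.~Volk~\cite{KV} for the segment, and by V.~Kleptsyn, Yu.~Kudryashov and A.~Okunev~\cite{KKO} for the circle. Generic stability of the attractor was established by A.~Okunev~\cite{Oku} for partially hyperbolic skew products with circle fiber over Anosov maps, and by A.~Okunev and I.~Shilin~\cite[Theorem~5.1 and Corollary~5.3]{OS} for step skew products. The last result is the subject of this note.

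The proof in~\cite{OS} starts from the statistical $\omega$-limit set of a typical point. A law of large numbers along return times shows that this set is determined by its projection onto the fiber. It follows that the attractor is saturated by unstable sets, and then that it is stable exactly when its projection is. The projection is identified with a union of closures of orbits of sinks. These are shown to be stable by applying the semicontinuity lemma locally and proving that instability causes a discontinuity. Two further arguments give the equality of the attractors and the case of a segment.

We go in the opposite direction: we name the attractor in advance and check two inclusions. No structure theory of limit sets or of their projections is then needed.

\subsection{The main results}

The terms used here are defined in Section~\ref{s:prelim}.

\paragraph{One-dimensional fiber.}
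The fiber maps are orientation preserving $C^r$-diffeomorphisms of the circle, or of the segment onto its image, and $r\ge1$ is arbitrary.
\begin{itemize}
\item \emph{There is a residual set of step skew products whose statistical and Milnor attractors are one and the same Lyapunov stable set (Theorem~\ref{t:main}).}
\end{itemize}

\paragraph{Arbitrary fiber.}
The passage from the fiber to the skew product uses neither smoothness nor invertibility.
\begin{itemize}
\item \emph{Suppose the fiber maps have finitely many minimal sets, all of them stable, and let $K$ be their union. Then both attractors equal $\bigcap_{n\ge0}F^n(\Sigma\times K)$, and this set is Lyapunov stable (Theorem~\ref{t:formula}).}
\end{itemize}

Apart from elementary analysis and topology, the proofs use only the strong law of large numbers and the genericity of Morse--Smale diffeomorphisms of the circle. The other results of~\cite{OS}, such as the description of the Milnor attractor by graphs, are neither used nor reproved.

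\paragraph{Borrowed ideas.}
From~\cite{OS,Oku} we take the use of the sinks of one fiber map, genericity conditions (b) and (c) of Section~\ref{s:stable}, and the monotone family $f_i+t$. Our Baire argument is an elementary form of the semicontinuity method, which those papers adapt from~\cite{MP}. Proposition~\ref{p:sweep} is close to two observations in~\cite[Section~5]{KKO}: the endpoints of $\eps$-orbits fill an absorbing domain (an idea going back to Conley~\cite{Con}), and $\eps$-orbits lie between orbits of the shifted systems. Lemma~\ref{l:visits} is the usual ``chaos game'' argument, see~\cite{BV,BGMS}. The formula for the attractor agrees with the reconstruction theorem~\cite[Theorem~4.7]{OS}. A formula of the same kind for $\omega$-limit sets is proved in~\cite[Theorem~1]{DM}, assuming that some sequence of fiber maps contracts the whole fiber to a point.

\section{Preliminaries}\label{s:prelim}

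\subsection{Step skew products}

Let $s\ge2$, and let $\Sigma=\{1,\dots,s\}^{\mathbb Z}$ carry the product topology, the shift $(\sigma\omega)_n=\omega_{n+1}$ and the Bernoulli measure with equal weights (for other weights see Remark~\ref{r:weights}). Let $M$ be a compact metric space with a finite Borel measure that is positive on nonempty open sets. On the circle and the segment we take the Lebesgue measure. The product measure on $X=\Sigma\times M$ is denoted by~$\mu$.

Continuous maps $f_1,\dots,f_s\colon M\to M$ define the \emph{step skew product} (SSP)
\[
F\colon X\to X,\qquad F(\omega,p)=(\sigma\omega,f_{\omega_0}(p)),
\]
which we identify with the tuple $(f_1,\dots,f_s)$. For a word $w=w_0\dots w_{n-1}$ put
\[
f_w=f_{w_{n-1}}\circ\dots\circ f_{w_0},\qquad [w]=\{\omega\in\Sigma:\ \omega_0\dots\omega_{n-1}=w\}.
\]
The empty word is allowed; for it $f_w=\mathrm{id}$ and $[w]=\Sigma$.

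\subsection{The two attractors}

For $x\in X$ and $Z\subset X$ let
\[
\Freq(x,Z)=\limsup_{n\to\infty}\frac1n\,\#\{0\le k<n:\ F^k(x)\in Z\}.
\]
The set $\oms(x)$ consists of the points all of whose neighborhoods $Z$ have $\Freq(x,Z)>0$. It lies in the usual $\omega$-limit set $\omega(x)$.

\begin{defin}
Among the closed sets containing $\omega(x)$ for $\mu$-a.e.\ $x$, the smallest is the \emph{Milnor attractor} $A_M$. Replacing $\omega(x)$ by $\oms(x)$ gives the \emph{statistical attractor} $\As$. Thus $\As\subset A_M$.
\end{defin}

\begin{rem}\label{r:compact}
If $Z$ is compact and $\Freq(x,Z)>0$, then $\oms(x)$ meets $Z$. Otherwise $Z$ would be covered by finitely many open sets of zero frequency.
\end{rem}

\subsection{Lyapunov stability and minimal sets}

\begin{defin}
A closed set $A\subset X$ with $F(A)\subset A$ is \emph{Lyapunov stable} if, for each neighborhood $\mathcal N$ of $A$, all forward trajectories starting close enough to $A$ remain in~$\mathcal N$.
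\end{defin}

The \emph{orbit} of a point $p$ of the fiber is the set $\orb(p)=\orb_F(p)$ of all the points $f_w(p)$, and $\corb(p)$ is its closure. A set $C\subset M$ is \emph{invariant} if $f_i(C)\subset C$ for all $i$. The closure of an invariant set is invariant. A \emph{minimal set} is a nonempty closed invariant set that contains no smaller such set. It equals $\corb(p)$ for each of its points $p$. By Zorn's lemma, every set $\corb(p)$ contains a minimal set.

\begin{defin}
A closed invariant set $K\subset M$ is \emph{stable} if every neighborhood of $K$ contains an open invariant neighborhood of $K$.
\end{defin}

\section{Attractors of SSPs with stable minimal sets}

\begin{thm}\label{t:formula}
Suppose that there are finitely many minimal sets in $M$ and that each of them is stable. Let $K$ be their union. Then the set
\[
A=\bigcap_{n\ge0}F^n(\Sigma\times K)
\]
is Lyapunov stable, and $\As=A_M=A$.
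\end{thm}

The following lemma yields both $A_M\subset A$ and $A\subset\As$.

\begin{lem}\label{l:visits}
Let $C\subset M$ be compact and invariant, and let $W\subset M$ be an open set that meets the orbit of every point of $C$. Then for any word $w$ and $\mu$-a.e.\ $x\in\Sigma\times C$ we have $\Freq(x,[w]\times W)>0$.
\end{lem}

\begin{proof}
Finitely many of the open sets $f_u^{-1}(W)$ cover $C$. So there is $N$ such that to each $q\in C$ we can assign a word $b(q)=uwv$ of length $N$, where $f_u(q)\in W$ and $v$ is a nonempty padding.

Fix $p\in C$ and let $\omega$ be random. Let $p_k\in C$ be the fiber coordinate of $F^{kN}(\omega,p)$, and let $E_k$ be the event
\[
\omega_{kN}\dots\omega_{kN+N-1}=b(p_k).
\]
The symbols $\omega_0,\dots,\omega_{kN-1}$ determine $p_k$ and $E_0,\dots,E_{k-1}$. Whatever these symbols are, the conditional probability of $E_k$ is $s^{-N}$. Hence the events $E_k$ are independent, and by the strong law of large numbers they almost surely occur with frequency $s^{-N}$. When $E_k$ occurs, the trajectory of $(\omega,p)$ is in $[w]\times W$ at some time in $[kN,kN+N)$. So it almost surely visits this set with frequency at least $s^{-N}/N$. Fubini's theorem finishes the proof.
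\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
The set $K$ is closed, invariant and stable. The compact sets $F^n(\Sigma\times K)$ decrease, and $F(A)\subset A$.

\smallskip
\emph{Stability.}
Let $\mathcal N$ be an open neighborhood of $A$. Then $F^n(\Sigma\times K)\subset\mathcal N$ for some $n$. By compactness of $\Sigma$, the open set $F^{-n}(\mathcal N)$ contains $\Sigma\times U$ for some neighborhood $U$ of $K$, which we may take open and invariant. Therefore
\begin{equation}\label{e:trap}
F^k(\Sigma\times U)\subset\mathcal N\quad\text{for all }k\ge n.
\end{equation}
So trajectories starting in the neighborhood $(\Sigma\times U)\cap\bigcap_{0\le k<n}F^{-k}(\mathcal N)$ of $A$ remain in~$\mathcal N$.

\smallskip
\emph{The inclusion $A_M\subset A$.}
Every orbit in $M$ meets the above set $U$, because its closure contains a minimal set. By Lemma~\ref{l:visits} with $C=M$ and $W=U$, almost every $x\in X$ enters $\Sigma\times U$, and then $\omega(x)\subset\overline{\mathcal N}$ by~\eqref{e:trap}. Thus $A_M\subset\overline{\mathcal N}$ for every $\mathcal N$, that is, $A_M\subset A$.

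\smallskip
\emph{The inclusion $A\subset\As$.}
Let $z=(\omega,p)\in A$. Since $\As$ is closed, it suffices to show that it meets every compact neighborhood $Z$ of $z$. Choose $n$ and an open set $B\ni p$ with
\[
\{\eta\in\Sigma:\ \eta_j=\omega_j\text{ for }|j|\le n\}\times B\subset Z.
\]
Put $w=\omega_{-n}\dots\omega_n$ and $W=(f_{\omega_{-n}\dots\omega_{-1}})^{-1}(B)$, so that $F^n([w]\times W)\subset Z$.

Since $z\in F^n(\Sigma\times K)$, the set $W$ meets some minimal set $K_0$. The points whose orbits meet $W$ form an open set, which contains $K_0$ by minimality. As $K_0$ is stable, this open set contains the closure $C$ of an open invariant neighborhood of $K_0$. By Lemma~\ref{l:visits}, for almost every $x\in\Sigma\times C$ we have
\[
\Freq(x,Z)\ge\Freq(x,[w]\times W)>0,
\]
and so $\oms(x)$ meets $Z$ by Remark~\ref{r:compact}. Since $\mu(\Sigma\times C)>0$, the attractor $\As$ meets~$Z$.

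\smallskip
Altogether, $A\subset\As\subset A_M\subset A$.
\end{proof}

\begin{rem}\label{r:weights}
The theorem, and with it Theorem~\ref{t:main}, holds for any Bernoulli measure whose smallest weight $c$ is positive. Only Lemma~\ref{l:visits} needs a change. The conditional probability $P_k$ of $E_k$, given $\omega_0,\dots,\omega_{kN-1}$, is now at least $c^N$. The variables $\mathbf 1_{E_k}-P_k$ are bounded, centered and uncorrelated, so the strong law still applies, and their averages almost surely tend to zero.
\end{rem}

\section{Generic SSPs with the fiber a circle or a segment}\label{s:stable}

Let $M$ be the circle $\mathbb R/\mathbb Z$ or the segment $[0,1]$, and fix $1\le r\le\infty$. Denote by $T$ the space of SSPs whose fiber maps $f_i\colon M\to M$ are orientation preserving $C^r$-diffeomorphisms onto their images, with the $C^r$-topology. (For the circle, the image is all of $M$.) A subset is \emph{residual} if its complement is a countable union of nowhere dense sets.

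\begin{thm}\label{t:main}
For every $F$ in a residual subset of $T$ there are finitely many minimal sets, and all of them are stable. Consequently, the statistical attractor of $F$ is Lyapunov stable and equals the Milnor attractor.
\end{thm}

\begin{proof}
By a \emph{sink} of $F$ we mean a periodic point of $f_1$ with multiplier less than $1$. Let $S\subset T$ be given by the following conditions:
\begin{itemize}
\item[(a)] if $M$ is the segment, all $f_i$ map it into its interior;
\item[(b)] $f_1$ is Morse--Smale: its periodic points form a nonempty finite set $P$, and all of them are hyperbolic;
\item[(c)] $f_2(P)\cap P=\varnothing$.
\end{itemize}
The set $S$ is open and dense. Condition (a) is open, and is achieved by composing with a slight contraction toward the midpoint. On the circle, it is classical that (b) defines an open and dense set of orientation preserving $C^r$-diffeomorphisms~\cite[Chapter~I, \S4]{MS}. On the segment, all periodic points are fixed, so (b) is open and, by Sard's theorem, is achieved by adding a small constant to $f_1$. Finally, (c) is open because $P$ depends continuously on a Morse--Smale map, and is achieved by adding a small constant to~$f_2$.

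Let $F\in S$, and let $p$ be a point of a minimal set $K$. By (c), one of the points $p,f_2(p)\in K$ is not in $P$. By (b), its iterates under $f_1$ accumulate at a sink $a$. Hence $a\in K$ and $K=\corb(a)$. There are finitely many sinks, and so finitely many minimal sets. By Lemma~\ref{l:stable} below, they are all stable for $F$ in a residual subset of $S$. It remains to apply Theorem~\ref{t:formula}.
\end{proof}

\subsection{Sweeping out invariant neighborhoods}

\begin{lem}\label{l:stable}
There is a residual set $R\subset S$ such that $\corb(a)$ is stable for every $F\in R$ and every sink $a$ of $F$.
\end{lem}

For $F\in S$ and small $t$, put $F_t=(f_1+t,\dots,f_s+t)\in S$. A sink $a$ of $F$ continues to a sink $a_t$ of $F_t$, and $a_t$ strictly increases with $t$. Indeed, let $k$ be the period of $a$ and let $g(t,x)=(f_1+t)^k(x)$. Then $\partial_tg>0$ because $f_1'>0$, and $\partial_xg<1$ near $(0,a)$. So the implicit function theorem gives $da_t/dt=\partial_tg/(1-\partial_xg)>0$.

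\begin{prop}\label{p:sweep}
Let $a$ be a sink of $F\in S$. For all small $\eps>0$, the set
\[
U_\eps=\bigcup_{|t|<\eps}\orb_{F_t}(a_t)
\]
is an open neighborhood of $\corb_F(a)$, invariant under the fiber maps of $F$.
\end{prop}

\begin{proof}
If $M$ is the circle, we compute with lifts to $\mathbb R$. For a word $w$, let $x_w(t)$ be the image of $a_t$ under the corresponding composition of fiber maps of $F_t$:
\[
x_\varnothing(t)=a_t,\qquad x_{wi}(t)=f_i(x_w(t))+t.
\]
By induction, each $x_w$ is continuous and strictly increasing on $[-\eps,\eps]$. So $U_\eps$ is the union of the open intervals $I_w=\bigl(x_w(-\eps),\,x_w(\eps)\bigr)$. Moreover,
\[
I_{wi}=\bigl(f_i(x_w(-\eps))-\eps,\ f_i(x_w(\eps))+\eps\bigr)
\]
is exactly the $\eps$-neighborhood of $f_i(I_w)$. Thus $U_\eps$ is open and invariant, and it contains the $\eps$-neighborhood of $f_w(a)$ for every nonempty word $w$. Since $a$ is periodic, these points exhaust $\orb_F(a)$. Hence $\corb_F(a)\subset U_\eps$.
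\end{proof}

It remains to see that, generically, $U_\eps$ shrinks to $\corb_F(a)$ as $\eps\to0$.

\begin{proof}[Proof of Lemma~\ref{l:stable}]
Fix a countable base of open sets of $M$ that contains $\varnothing$ and is closed under finite unions. For $J$ and $V$ in this base, let
\[
O(J,V)=\{G\in S:\ G\text{ has a sink }b\in J\text{ with }\orb_G(b)\cap V\ne\varnothing\}.
\]
This set is open, since sinks persist and move continuously under perturbation. Its boundary is therefore nowhere dense, and
\[
R=S\setminus\bigcup_{J,V}\partial O(J,V)
\]
is residual.

Let $a$ be a sink of $F\in R$, and let $U$ be an open neighborhood of $\corb(a)$. Choose $J$ containing $a$ and no other sink of $F$. By compactness of $M\setminus U$, choose $V$ that covers $M\setminus U$ and misses $\corb(a)$. Then $F$ is not in $O(J,V)$, and it is not on the boundary of this set either. So for all small $t$ we have $F_t\notin O(J,V)$ and $a_t\in J$, which means that $\orb_{F_t}(a_t)$ misses $V$. Hence $U_\eps\subset U$ for small $\eps$. By Proposition~\ref{p:sweep}, the set $\corb(a)$ is stable.
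\end{proof}

\end{document}
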